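# Structural stability is not generic for dynamic inequalities on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic control systems on closed orientable surfaces are known to be structurally stable, and so are generic dynamic inequalities of the simplest type on the sphere. We show that this fails for general dynamic inequalities with locally bounded derivatives. On every surface there is a nonempty open set of inequalities none of which is structurally stable, and whose topological classification has functional moduli. The idea is that the curves along which new velocities appear can be recovered from the reachable sets. Together with the two fields of limiting directions, these curves define a rigid family of interval maps. Generically in this open set, an equivalence close to the identity is smooth on an open subset of the surface.

## 1. Introduction

A dynamic inequality on a manifold $M$ is a constraint $F(z,\dot z)\le 0$ on the velocity of a moving point, where $F$ is a smooth function on $TM$. A standard example is a swimmer in a current $v$, whose velocity satisfies
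$$|\dot z-v(z)|^2\le f(z).$$
Inequalities of this form are called *simplest*. The qualitative study of dynamic inequalities goes back to Myshkis [12]. Its basic objects are the *orbits*: the set of points that can be reached from a given point, and the set of points from which it can be reached.

As for vector fields, one asks whether the family of orbits of a generic inequality survives small perturbations, up to a homeomorphism. For vector fields on closed orientable surfaces the answer is positive, by the work of Andronov and Pontryagin [1] and Peixoto [14]. Davydov proved that it is also positive for control systems on these surfaces [4, 5], and he analyzed the local controllability of generic dynamic inequalities in [6] (see also the survey [8]).

Grishina and Davydov [11] proved structural stability for generic simplest inequalities in the plane that are completely controllable outside a bounded set. Davydov and Skinder [7] reduced the general problem on the sphere to the problem in the plane, for inequalities which near infinity are either completely controllable or have no admissible velocity. They deduced the stability of generic simplest inequalities on the sphere. To our knowledge, the problem for general inequalities has remained open on every surface.

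We solve this problem in the negative. On every surface, orientable or not, structurally stable inequalities fail to be dense. The obstruction can be placed in an arbitrary disc, and it already occurs when $F$ is a polynomial of degree four in the velocity.

The mechanism is the following. Where the admissible velocities span a cone smaller than a half-plane, the sides of this cone define two line fields, called the limiting directions. Two transverse line fields have no local topological invariants. For an inequality, however, a new component of the velocity set may be born along a curve, and one of the line fields then jumps. If the tangent to the curve lies between the two values of the line field, extremal motions slide along the curve, as in Filippov's theory [10]. Every equivalence must then preserve the curve, and with several such curves it must conjugate several interval maps at once.

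Rigidity of several maps under simultaneous conjugacy is a classical source of moduli, found in Dufour's work on diagrams of maps [9] and in Nakai's work on pseudogroups [13]. We make it robust by means of the covering property familiar from blenders [3]. Section 6 also uses a rescaling argument in the spirit of [13], applied to nearly coinciding compositions of contractions as in [2].

The paper is organized as follows. Section 2 contains the definitions and the main results. In Section 3 we introduce a model inequality and compute some orbits of all its perturbations. In Section 4 we extract topological invariants from these orbits. The two main theorems are proved in Sections 5 and 6. Section 7 discusses the role of the shape of the velocity sets, and two technical proofs are given in the appendix.

## 2. Basic definitions and statement of the main results

Throughout, smooth means $C^\infty$, and $M$ is a smooth surface without boundary. It need not be compact or orientable.

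**Definition 1.** A *dynamic inequality* (with locally bounded derivatives) is a smooth function $F:TM\to\mathbb R$ such that the projection $\{F\le0\}\to M$ is proper. A vector $w\in T_zM$ is *admissible* if $F(z,w)\le0$. For $2\le k\le\infty$, we denote by $\mathcal D^k(M)$ the set of dynamic inequalities with the Whitney $C^k$ topology.

**Definition 2.** An *admissible motion* is an absolutely continuous curve whose velocity is admissible almost everywhere. The *positive orbit* $O_F^+(z)$ consists of $z$ and the endpoints of the admissible motions starting at $z$. The *negative orbit* is $O_F^-(z)=\{z'\mid z\in O_F^+(z')\}$.

All the motions that we construct are piecewise $C^1$. The results therefore do not change if the velocity is required to be admissible wherever it exists.

**Definition 3.** An *equivalence* from $F$ to $G$ is a homeomorphism of $M$ carrying the family of positive orbits of $F$ onto that of $G$. An inequality is *structurally stable in* $\mathcal D^k(M)$ if it is equivalent to all the inequalities in one of its neighborhoods.

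We do not require the equivalence to be close to the identity, which makes our negative result stronger. Since $O_F^+(z)$ is the smallest positive orbit containing $z$, every equivalence $H$ satisfies
$$H(O_F^\pm(z))=O_G^\pm(H(z)),\qquad z\in M. \tag{1}$$

We give the group $\mathrm{Homeo}(M)$ the compact-open topology. Let $\Psi$ be the space of smooth functions on $\mathbb R$ supported in $[-1/2,1/2]$.

**Theorem 4 (Instability theorem).** *On every surface $M$ there exist a nonempty open set $\mathcal U\subset\mathcal D^2(M)$ and a neighborhood $\mathcal N$ of the identity in $\mathrm{Homeo}(M)$ with the following property. Every $F\in\mathcal U$ belongs to a family $(F_\psi)\subset\mathcal U$, indexed by all $\psi\in\Psi$ of sufficiently small $C^2$ norm, such that*

1. *$F_0=F$, and $\psi\mapsto F_\psi$ is continuous for the $C^\infty$ topologies;*
2. *if $\psi\ne\psi'$, no element of $\mathcal N$ is an equivalence from $F_\psi$ to $F_{\psi'}$;*
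3. *each equivalence class contains $F_\psi$ for at most countably many $\psi$.*

*In particular, no element of $\mathcal U$ is structurally stable in $\mathcal D^k(M)$, for any $2\le k\le\infty$.*

A property is *generic* if it holds on a countable intersection of open and dense sets.

**Theorem 5 (Rigidity theorem).** *For $F$ generic in $\mathcal U$ with respect to the Whitney $C^\infty$ topology, there is a nonempty open set $\Omega\subset M$ such that every equivalence $H\in\mathcal N$ from $F$ to any $G\in\mathcal U$ restricts to a smooth diffeomorphism from $\Omega$ onto its image.*

## 3. A model inequality and its perturbations

### 3.1 The model

Embed the annulus $A=(\mathbb R/1000\mathbb Z)\times[-20,50]$, with coordinates $(x,y)$, in a coordinate disc of $M$. Then $A$ separates $M$. Consider the affine maps
$$\gamma_0(x)=\gamma_3(x)=x+5,\qquad \gamma_1(x)=\tfrac23x+\tfrac92,\qquad \gamma_2(x)=\tfrac23x+\tfrac{11}2,$$
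and, for $i=0,1,2,3$, the functions
$$\bar u_i(x)=10i+\tfrac12x,\qquad \bar\ell_i(x)=10i+x-\tfrac12\gamma_i(x).$$
Their slopes are $1/2$ or $2/3$. On $[-4,9]$ the difference $\bar u_i-\bar\ell_i$ lies between $3/4$ and $7/2$. Hence the four bands $\{\bar\ell_i(x)<y<\bar u_i(x)\}$ cross the rectangle
$$R^+=[-4,9]\times[-11,41]$$
from left to right, at vertical distance greater than $6$ from one another.

Let $f:A\to[-1,1]$ be a smooth function which on $R^+$ is a positive constant multiple of
$$\prod_{i=0}^3\,(y-\bar\ell_i(x))(y-\bar u_i(x)).$$
In $R^+$, it is negative exactly on the bands and vanishes transversally on their eight edges. With $b=(1,1+\sqrt2)$, $c=(4,1)$ and a small $\varepsilon>0$, set
$$F_*(z,w)=\big(|w-b|^2-1\big)\big(|w-c|^2-\varepsilon f(z)\big),\qquad z\in A. \tag{2}$$

The velocity set of $F_*$ always contains the unit disc centered at $b$. This disc spans the cone
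$$\Gamma=\{(\dot x,\dot y)\mid 0\le\dot x\le\dot y\}.$$
Where $f\ge0$, the velocity set also contains a small disc centered at $c$, possibly reduced to a point. The slope $1/4$ of $c$ is smaller than the slopes of the edges, which are in turn smaller than the slopes of the vectors of $\Gamma$.

For a small $\varepsilon'>0$, define $\mathcal U$ as the set of dynamic inequalities $F$ such that

- $F$ is $\varepsilon'$-close to $F_*$, in the strict sense, for the $C^2$ norm on $\{z\in A,\ |w|\le10\}$;
- $F>0$ on $\{z\in A,\ |w|\ge10\}$.

This set is open in $\mathcal D^2(M)$. No condition is imposed outside $A$, and $\mathcal U$ is nonempty (see Example 13).

Let $\mathcal N$ be the set of homeomorphisms of $M$ that map $R^+$ into the interior of $A$ and move each point of $R^+$ by less than $1/200$ in each coordinate.

### 3.2 Normal coordinates

Fix $\eta=10^{-3}$. The next two statements are proved in the appendix.

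**Proposition 6.** *If $\varepsilon$ and then $\varepsilon'$ are small enough, one can associate with each $F\in\mathcal U$ smooth coordinates on $A$, $\eta$-close to the original ones, and smooth functions $\ell_i,u_i$ on $[-3,8]$, $\eta$-close to $\bar\ell_i,\bar u_i$ in the $C^1$ norm. They depend continuously on $F$ in the $C^1$ topology. Denoting the new coordinates again by $(x,y)$, and setting*
$$R=[-3,8]\times[-10,40],\qquad B_i=\{(x,y)\in R\mid \ell_i(x)<y<u_i(x)\},$$
*the following properties hold.*

- **P1.** *An admissible motion with both endpoints in $R$ stays in $R$, and $x$ is nondecreasing along it.*
- **P2.** *Every segment in $R$ directed by a vector of $\Gamma$ is the path of an admissible motion.*
- **P3.** *At the points of the bands $B_i$, all admissible velocities belong to $\Gamma\setminus\{0\}$.*
- **P4.** *There is a smooth vector field $\xi$ on $R$, with positive $x$-component and slope in $(1/5,1/3)$, which is admissible at every point outside the bands.*

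We call these coordinates *normal*. The graphs of $\ell_i$ and $u_i$ are the *lower* and *upper edges* of $B_i$. A *diagonal* is a line of slope $1$.

**Lemma 7.** *Let $F\in\mathcal U$ and $i\in\{0,1,2,3\}$. For every smooth function $\psi$ supported in $[-2,2]$ and of small enough $C^2$ norm, there is $F_{i,\psi}\in\mathcal U$ with the same normal coordinates and the same edges as $F$, except that $\ell_i$ is replaced by $\ell_i+\psi$. Moreover $F_{i,0}=F$, and $\psi\mapsto F_{i,\psi}$ is continuous for the $C^\infty$ topologies.*

### 3.3 Orbits of the points of a band

**Proposition 8.** *Let $F\in\mathcal U$ and $q=(x_q,y_q)\in B_i$. Let $d(x)=y_q+x-x_q$. Then*
$$O_F^+(q)\cap R=\{(x,y)\in R\mid x\ge x_q,\ y\ge\min(d(x),u_i(x))\},$$
$$O_F^-(q)\cap R=\{(x,y)\in R\mid x\le x_q,\ y\le\max(d(x),\ell_i(x))\}.$$

*Proof.* We first show that on each edge, every point can be reached from every point to its left. By concatenation it suffices to consider abscissas $a<a'\le a+1$.

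On the upper edge, take the integral curve of $\xi$ over $[a,a']$ that ends at $(a',u_i(a'))$. Its slope is smaller than that of the edge. It therefore lies above the edge, at vertical distance less than $1$, and avoids the bands. We go vertically up from $(a,u_i(a))$ to this curve and then follow it. This is admissible by P2 and P4.

On the lower edge, we follow $\xi$ from $(a,\ell_i(a))$ up to the abscissa $a'$. This curve runs below the edge and avoids the bands. We then go vertically up to the edge.

The inclusions $\supset$ follow. Points of $q+\Gamma$ are reached from $q$ by P2. A point with $x\ge x_q$ and $y\ge u_i(x)$ is reached by going up to the upper edge, advancing along it, and going up again. Likewise $q$ is reached from every point of $q-\Gamma$, and from every point with $x\le x_q$ and $y\le\ell_i(x)$.

For the converse inclusions, consider an admissible motion with endpoints in $R$. By P1 it stays in $R$ and $x$ is nondecreasing. By P3, and since the edges have slope less than $1$, both $y-\ell_i(x)$ and $y-u_i(x)$ increase strictly while the motion is in $B_i$. Hence the motion cannot leave $\{y>\ell_i(x)\}$, nor can it leave $\{y\ge u_i(x)\}$.

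Thus a motion starting at $q$ either ends in $\{y\ge u_i(x)\}$ or stays in $B_i$. In the latter case it ends in $q+\Gamma$, by P3. Similarly, a motion ending at $q$ either starts in $\{y\le\ell_i(x)\}$ or stays in $B_i$, in which case it starts in $q-\Gamma$. $\square$

## 4. Holonomy maps and their topological invariance

Set
$$I=[-1,1],\qquad I^*=[-\tfrac74,\tfrac74],\qquad J=[-2,2].$$

**Definition 9.** For $F\in\mathcal U$ and $a\in J$, let $g_i(a)$ be the abscissa of the point where the diagonal through $(a,\ell_i(a))$ meets the upper edge of $B_i$. Equivalently,
$$g_i(a)-u_i(g_i(a))=a-\ell_i(a). \tag{3}$$
We call $g_i$ the *holonomy map* of $B_i$.

For the model, $g_i=\gamma_i$. In general, (3) shows that $g_i$ is a smooth increasing map at $C^1$ distance less than $5\eta$ from $\gamma_i$. We add a superscript when the inequality needs to be specified.

**Proposition 10.** *Let $H\in\mathcal N$ be an equivalence from $F\in\mathcal U$ to $G\in\mathcal U$, written in the normal coordinates of $F$ and $G$. There is a continuous increasing function $h$ on $[-5/2,15/2]$, with $|h-\mathrm{id}|<1/100$, such that*
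$$x\circ H=h\circ x\qquad\text{on } R'=[-\tfrac52,\tfrac{15}2]\times[-9,39]$$
*and*
$$h\circ g_i^F=g_i^G\circ h\qquad\text{on } I^*,\quad i=0,1,2,3. \tag{4}$$
*Moreover, let $a\in I^*$ and let $q$ be a point of the diagonal through $(a,\ell_i^F(a))$ with $a+1\le x_q\le g_i^F(a)-1$. Then $H(q)$ lies on the diagonal through $(h(a),\ell_i^G(h(a)))$.*

*Proof.* In normal coordinates, $H$ moves the points of $R'$ by less than $\delta=1/100$ in each coordinate. In particular it maps $R'$ into the interior of $R$. By (1), it preserves interiors and boundaries of orbits.

*Step 1: vertical lines.* Let $z,z'\in R'$ lie on the same vertical line, with $z'$ above $z$ at distance at least $1$. By P1 and P2, $z'$ belongs to $O_F^+(z)$ but not to its interior. The same is then true of $H(z')$ with respect to $O_G^+(H(z))$.

Write $H(z')-H(z)=(s,t)$. By P1 we have $s\ge0$, and we also have $s<2\delta<1-2\delta<t$. If $s>0$, then $(s,t)$ lies in the interior of $\Gamma$, and P2 makes $H(z')$ an interior point of the orbit. Therefore $s=0$.

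It follows that $x\circ H$ is constant on each vertical segment of $R'$, which defines $h$. If $a<a'$, then $(a',39)\in O_F^+(a,-9)$, so $h(a)\le h(a')$ by P1. Since $H$ is open, $h$ is not constant on any interval. Hence it is increasing.

*Step 2: edges.* Let $q=(0,\bar u_i(0)-1/2)$. The points $q$ and $H(q)$ belong to $B_i^F$ and $B_i^G$ respectively, and each lies less than $0.52$ below the upper edge. The diagonals through them meet these edges at abscissas smaller than $2$. By Proposition 8, in $\operatorname{int}R\cap\{x>2\}$ the boundaries of $O_F^+(q)$ and $O_G^+(H(q))$ are exactly the two upper edges. Thus $H$ maps the part of the upper edge of $B_i^F$ over $[2.1,15/2]$ into the upper edge of $B_i^G$.

Now let $q=(4,\bar\ell_i(4)+1/2)$. Again $q$ and $H(q)$ belong to the respective bands, and each lies less than $0.52$ above the lower edge. The lower edges have slope at most $2/3+\eta$, so the diagonals through these points meet them at abscissas greater than $2$. Using negative orbits, we find that $H$ maps the part of the lower edge of $B_i^F$ over $[-5/2,1.9]$ into the lower edge of $B_i^G$.

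*Step 3: diagonals.* Let $a$ and $q$ be as in the statement. Such a point $q$ exists for every $a\in I^*$, because $g_i^F(a)-a>3$. Let $p^-$ and $p^+$ be the points where the diagonal through $q$ meets the lower and upper edges. Their abscissas are $a\in I^*$ and $g_i^F(a)\in[3,7]$. The vertical distance from $q$ to each edge exceeds $0.3$, so $H(q)\in B_i^G$.

By Proposition 8, among the points of the upper edge to the right of $q$, those strictly above the diagonal through $q$ are interior points of $O_F^+(q)$, and the others are boundary points. Hence $p^+$ is a boundary point which is a limit of interior points lying on the edge.

By Step 2, $H$ maps a neighborhood of $p^+$ in the edge into the upper edge of $B_i^G$. By Step 1, the image lies to the right of $H(q)$. So $H(p^+)$ is a boundary point of $O_G^+(H(q))$ which is a limit of interior points lying on that edge. Proposition 8, applied to $G$, shows that $H(p^+)$ lies on the diagonal through $H(q)$.

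The same argument with negative orbits shows that $H(p^-)=(h(a),\ell_i^G(h(a)))$ lies on this diagonal. This proves the last assertion. Since $H(p^+)$ has abscissa $h(g_i^F(a))$, it also proves (4). $\square$

## 5. Proof of Theorem 4

For $F\in\mathcal U$, define on $J$ the maps
$$\alpha_1=g_0^{-1}\circ g_1,\qquad \alpha_2=g_0^{-1}\circ g_2.$$
They are within $1/100$ of $x\mapsto\frac23x-\frac12$ and $x\mapsto\frac23x+\frac12$ respectively. Consequently
$$0.65<\alpha_j'<0.68,\qquad \alpha_j(J)\subset J,\qquad \alpha_j(I^*)\subset I^*,\qquad I\subset\alpha_1(I)\cup\alpha_2(I). \tag{5}$$
In the setting of Proposition 10, applying $h$ to the identity $g_0^F\circ\alpha_j^F=g_j^F$ and using (4) gives
$$h\circ\alpha_j^F=\alpha_j^G\circ h\qquad\text{on } I^*,\quad j=1,2. \tag{6}$$

**Lemma 11.** *Let $F,G\in\mathcal U$ have the same holonomy maps $g_0,g_1,g_2$. If some element of $\mathcal N$ is an equivalence from $F$ to $G$, then $g_3^F=g_3^G$ on $[-1/2,1/2]$.*

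*Proof.* Let $h$ be given by Proposition 10, and set $\mu=\max_I|h-\mathrm{id}|$. By (5), every $a\in I$ can be written as $\alpha_j(a')$ with $a'\in I$. By (6),
$$|h(a)-a|=|\alpha_j(h(a'))-\alpha_j(a')|\le0.68\,\mu.$$
Hence $\mu=0$, that is, $h$ is the identity on $I$. By (4), it is also the identity on $g_0(I)$.

For $|a|\le1/2$ we have $g_3^F(a)\in g_0(I)$. Therefore
$$g_3^F(a)=h(g_3^F(a))=g_3^G(h(a))=g_3^G(a).\qquad\square$$

*Proof of Theorem 4.* For $F\in\mathcal U$ and small $\psi\in\Psi$, let $F_\psi=F_{3,\psi}$ be given by Lemma 7. Property 1 is part of that lemma.

All the $F_\psi$ have the same maps $g_0,g_1,g_2$ and the same edge $u_3$. If $F_\psi$ and $F_{\psi'}$ are equivalent by an element of $\mathcal N$, Lemma 11 shows that their maps $g_3$ agree on $[-1/2,1/2]$. By (3), so do their lower edges $\ell_3+\psi$ and $\ell_3+\psi'$. Hence $\psi=\psi'$, which proves property 2.

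The space $\mathrm{Homeo}(M)$ is a second countable topological group. Choose an open neighborhood $\mathcal V$ of the identity with $\mathcal V^{-1}\mathcal V\subset\mathcal N$, and cover the group by countably many translates $T_n\mathcal V$.

Fix an inequality $G$. For each $\psi$ such that $F_\psi$ is equivalent to $G$, choose an equivalence $H_\psi$ from $F_\psi$ to $G$. If $H_\psi$ and $H_{\psi'}$ lie in the same translate, then $H_{\psi'}^{-1}\circ H_\psi\in\mathcal N$ is an equivalence from $F_\psi$ to $F_{\psi'}$, and so $\psi=\psi'$. This proves property 3.

Finally, fix a nonzero $\psi\in\Psi$. Every neighborhood of $F$ in $\mathcal D^k(M)$ contains $F_{t\psi}$ for all small $t$. Only countably many of these inequalities are equivalent to $F$, so $F$ is not structurally stable. $\square$

## 6. Smoothness of equivalences and proof of Theorem 5

For $F\in\mathcal U$, let $o$ be the fixed point of $\alpha_2$. It is close to $3/2$ and lies in the interior of $I^*$. We call a word $i_1\cdots i_n$ in the letters $1,2$ *reduced* if it is empty or $i_n=1$, and we associate with it the map $p=\alpha_{i_1}\circ\cdots\circ\alpha_{i_n}$. We say that $F$ is *free* if distinct reduced words give distinct points $p(o)$.

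**Lemma 12.** *Freeness is generic in $\mathcal U$ for the Whitney $C^\infty$ topology. If $F$ is free, the function $h$ of Proposition 10 is smooth with positive derivative in the interior of $I^*$, for every $G\in\mathcal U$.*

*Proof. Genericity.* Let $\mathcal U_n$ be the set of inequalities in $\mathcal U$ for which the points $p(o)$, for reduced words of length at most $n$, are distinct. This set is open, and $\mathcal U_1=\mathcal U$. It suffices to show that $\mathcal U_{n+1}$ is dense in $\mathcal U_n$.

Let $F\in\mathcal U_n$, and let $S$ be the finite set of points given by the reduced words of length exactly $n$. By Lemma 7 and (3), we can perturb $\alpha_1$ and $\alpha_2$ in an arbitrarily small neighborhood of $S$, moving the points $\alpha_j(s)$, for $s\in S$ and $j=1,2$, independently. The points given by shorter reduced words, including $o$, are outside $S$. Hence the perturbation changes neither $o$ nor any point given by a reduced word of length at most $n$. The points $\alpha_j(s)$ are those given by the reduced words of length $n+1$, so we can reach $\mathcal U_{n+1}$.

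*Smoothness.* By Sternberg's theorem [15], a smooth contraction of an interval with positive derivative is smoothly conjugate to its linear part at the fixed point. We may thus choose smooth coordinates on $J$ in which
$$\alpha_2^F(s)=\lambda s,\qquad \alpha_2^G(s)=\nu s,\qquad 0<\lambda,\nu<1.$$
Then $h(\lambda s)=\nu h(s)$ by (6). This identity extends $h|_{I^*}$ to an increasing homeomorphism of $\mathbb R$, still denoted by $h$. We shall prove that it is linear.

Below, $C$ denotes constants independent of the words. By (5) and the chain rule, the map $p$ of any word of length $n$, for either $F$ or $G$, satisfies
$$C^{-1}(0.65)^n\le p'\le C(0.68)^n,\qquad |p''/p'|\le C. \tag{7}$$

There are $2^{n-1}$ reduced words of length $n$. For $F$, the corresponding numbers $\log p'(0)$ fill at most $Cn$ intervals of length $1$. By the pigeonhole principle and freeness, two of these words give maps $p_n,\tilde p_n$ with
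$$e^{-1}\le\frac{p_n'(0)}{\tilde p_n'(0)}\le e,\qquad 0<|p_n(0)-\tilde p_n(0)|\le Cn2^{-n}.$$
Since $2\cdot0.65>1$, the last quantity is negligible compared with $\tilde p_n'(0)$. By (7), for large $n$ the map $K_n=\tilde p_n^{-1}\circ p_n$ is defined on a fixed interval $[-r,r]\subset I^*$, takes values in $I^*$, and satisfies
$$0\ne K_n(0)\to0,\qquad C^{-1}\le K_n'\le C,\qquad |K_n''|\le C.$$

By (6), $L_n=h\circ K_n\circ h^{-1}$ is the map built from the same two words for $G$. By (7), the ratio of any two values of $L_n'$ is bounded. Moreover, $L_n$ maps the fixed interval $h([-r,r])$ onto a uniformly bounded interval that contains a fixed neighborhood of $0$. Hence $C^{-1}\le L_n'\le C$, and (7) gives $|L_n''|\le C$.

Choose integers $m_n\to\infty$ such that $\lambda\le\lambda^{-m_n}|K_n(0)|\le1$. Along a subsequence, the maps
$$s\mapsto\lambda^{-m_n}K_n(\lambda^{m_n}s)$$
converge locally uniformly on $\mathbb R$ to an affine map $E(s)=\kappa s+t$, with $\kappa>0$ and $t\ne0$. Their conjugates by $h$ are the maps $s\mapsto\nu^{-m_n}L_n(\nu^{m_n}s)$, whose second derivatives tend to $0$. Therefore $h\circ E\circ h^{-1}$ is affine.

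The commutator of $s\mapsto\lambda s$ and $E$ is a translation by some $\tau\ne0$. Its conjugate by $h$ is a commutator of affine maps, hence a translation by some $\tau'$. Conjugating by dilations, we get
$$h(s+\lambda^m\tau)=h(s)+\nu^m\tau',\qquad s\in\mathbb R,\ m\in\mathbb Z.$$
The numbers $\lambda^m\tau$ generate a dense subgroup of $\mathbb R$. By continuity, $h(s+\sigma)-h(s)$ is independent of $s$ for every $\sigma$. Since $h(0)=0$, the homeomorphism $h$ is linear. $\square$

*Proof of Theorem 5.* Let $F$ be free. Let $\Omega$ be the set of points $(x,y)$ such that
$$x-y=a-\ell_0^F(a),\qquad a+1<x<a+\tfrac32$$
for some $a\in(-1,0)$. This set is open, and $a$ is a smooth function of $x-y$ with positive derivative.

By Proposition 10, $H$ sends such a point to the point $(\hat x,\hat y)$ determined by
$$\hat x=h(x),\qquad \hat x-\hat y=h(a)-\ell_0^G(h(a)).$$
Both $x$ and $a$ lie in the interior of $I^*$. By Lemma 12, $H|_\Omega$ is a local diffeomorphism, and it is injective. $\square$

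## 7. The role of the velocity sets

**Example 13.** Choose a Riemannian metric on $M$ that is Euclidean on $A$, two vector fields $b,c$, and two functions $f_1,f_2$. The inequality
$$\big(|\dot z-b(z)|^2-f_1(z)\big)\big(|\dot z-c(z)|^2-f_2(z)\big)\le0 \tag{8}$$
has locally bounded derivatives. It belongs to $\mathcal U$ as soon as it restricts to (2) over $A$.

Taking $f_1=1$ everywhere gives an example whose velocity sets are all nonempty. If, outside a disc containing $A$, we also take $b=0$ and $f_2<0$, the example is completely controllable there. If instead we take $f_1,f_2<0$ outside the disc, there are no admissible velocities there. Since $F_\psi=F$ outside $A$, structural stability fails to be generic on the sphere and in both classes of planar inequalities considered in [7].

More generally, any inequality can be modified inside any prescribed disc so that it belongs to a set $\mathcal U$ as above. It suffices to embed $A$ in that disc and interpolate with (8) by a partition of unity on $M$.

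**Remark 14.** A polynomial of degree three takes negative values outside every bounded set. Degree four is therefore the lowest possible degree in the velocity beyond the quadratic case, to which the simplest inequalities belong.

**Remark 15.** Our construction relies on the birth of a second component of the velocity set. This cannot happen for a control system with a fixed compact set of controls, whose velocity sets vary continuously. There is thus no conflict with [4]. We make no claim about control systems on non-orientable surfaces, or about inequalities all of whose velocity sets are connected.

## Appendix. Proofs of Proposition 6 and Lemma 7

*Proof of Proposition 6.* Let $D$ be the closed disc of center $c$ and radius $\rho\le1/10$. For $\varepsilon=0$, the Hessian of $F_*(z,\cdot)$ at $c$ is $20\,\mathrm{Id}$. We choose $\rho$, and then $\varepsilon$, so small that for all $z\in A$ the function $F_*(z,\cdot)$ has positive definite Hessian on $D$, is positive on $\partial D$, and attains its minimum over $D$ in the interior.

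These properties persist for $F\in\mathcal U$ if $\varepsilon'$ is small. The point of minimum $\xi(z)$ and the minimal value $m(z)$ are then smooth functions of $z$, and $dm=\partial_zF(z,\xi(z))$.

For $F_*$, the function $m$ has the sign of $-f$, and $dm=-10\varepsilon\,df$ on the edges. For $F\in\mathcal U$, the function $m$ is $C^1$-close to that of the model. Its zero set in $R^+$ thus consists of eight smooth graphs, $C^1$-close to the edges of the model, and $m>0$ exactly in the four bands that they bound.

The function $F_*(z,\cdot)$ vanishes transversally on the circle $|w-b|=1$, and is positive outside the union of $D$ and the disc bounded by this circle. The velocity set of $F$ at $z$ is therefore the union of two sets:

- a smooth strictly convex disc $K(z)$, close to $\{|w-b|\le1\}$;
- a subset of $D$, which is empty if $m(z)>0$ and contains $\xi(z)$ otherwise.

The two rays from the origin tangent to $K(z)$ touch it at points $V_1(z)$ and $V_2(z)$. These are nondegenerate solutions of the system $F=0$, $\partial_wF\cdot w=0$. Hence $V_1$ and $V_2$ are smooth vector fields, $C^1$-close to constant positive multiples of $(0,1)$ and $(1,1)$.

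Let $X_1,X_2:A\to\mathbb R/1000\mathbb Z$ be the first integrals of $V_1,V_2$ that equal $x$ on $\{y=0\}$. They are $C^1$-close to $x$ and $x-y$. We take as normal coordinates $X_1$ and the real-valued lift of $X_1-X_2$ that is close to $y$. These coordinates are $C^1$-close to the original ones. They, and the edges, depend continuously on $F$.

In normal coordinates, $K(z)$ spans exactly $\Gamma$, and the vectors of $D$ have slope in $(1/5,1/3)$. This gives P3 and P4.

For a fixed $v\in\Gamma\setminus\{0\}$, the set $\{s>0\mid sv\in K(z)\}$ is a nonempty compact interval depending continuously on $z$. Using its midpoint as the speed gives P2.

To prove P1, extend the original coordinate $y$ to a continuous function on $M$ that is locally constant outside $A$. This is possible because $A$ separates $M$. The extension is nondecreasing along every admissible motion, so a motion with endpoints in $R$ stays in $A$.

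In normal coordinates, all admissible velocities over $A$ satisfy $0\le\dot x\le5\dot y$. Along a motion with endpoints in $R$, the coordinate $y$ increases by at most $50$, so a lift of $x$ increases by at most $250$. The motion therefore cannot wind around $A$. Both coordinates stay between their initial and final values, and P1 follows. $\square$

*Proof of Lemma 7.* Let $\chi_1(z)$ be a smooth cutoff function equal to $1$ near the graph of $\ell_i$ over $[-2,2]$, with support in the interior of $R$ and disjoint from the other edges. Let $\chi_2(w)$ be a smooth cutoff function equal to $1$ on $D$ and supported in $\{|w-c|<1\}$, where $w$ is written in the original coordinates. Denoting by $(x,y)$ the normal coordinates of $z$, set
$$F_{i,\psi}(z,w)=F(z,w)-\chi_1(z)\,\chi_2(w)\,m\big(x,\ell_i(x)+\psi(x)\big).$$

The added term is supported in a fixed compact set, vanishes for $\psi=0$, and depends continuously on $\psi$ in every $C^k$ topology. Hence $F_{i,\psi}\in\mathcal U$ when $\psi$ is small in the $C^2$ norm.

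The discs $K(z)$ are unchanged, and so are the normal coordinates. The minimal value over $D$ becomes
$$m(x,y)-\chi_1(x,y)\,m\big(x,\ell_i(x)+\psi(x)\big).$$
It vanishes on the graph of $\ell_i+\psi$ and on the seven other edges of $F$. These are therefore the eight edges of $F_{i,\psi}$. $\square$
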